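\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\mf}{\mathcal F}
\newcommand{\md}{\mathcal D}
\newcommand{\mg}{\mathcal G}
\newcommand{\mm}{\mathcal M}
\newcommand{\sfH}{\mathsf H}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the large friction limit for the nonlinear VPFP system]
{A short proof of the large friction--high force field limit for the nonlinear Vlasov--Poisson--Fokker--Planck system}
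\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the error estimate of Carrillo, Choi, and Peng between the nonlinear Vlasov--Poisson--Fokker--Planck system and its aggregation-diffusion limit. The friction enters the error only through the trace of the pressure defect, and this defect is bounded by the Fisher information alone. Hence no a priori estimate of the kinetic energy is needed, and a single Gr\"onwall argument covers the confined and the unconfined case, with a rate that does not depend on the dimension. The original statement omits a normalizing constant in the initial entropy. We restore it and show by an example that it cannot be left out.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the limit $\e\to0$ in the nonlinear Vlasov--Poisson--Fokker--Planck (VPFP) system
\begin{equation}\label{kin}
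\pa_t f+v\cdot\na_x f-\frac1\e\na_v\cdot\big((v+\na_xV+\na_x\Phi)f\big)
=\frac1{\e^{2+\delta}}\na_v\cdot\Big((v-u)f+\frac1\e\na_vf\Big).
\end{equation}
Here $f(\cdot,\cdot,t)$ is a probability density on $\R^d\times\R^d$, $d\ge1$, $\delta>0$, and
\[
\rho=\int_{\R^d}f\,dv,\qquad \rho u=\int_{\R^d}vf\,dv,\qquad \Phi=K\star\rho,
\]
where $K$ is the fundamental solution of $-\Delta$. The external potential is either $V=|x|^2/2$ or $V\equiv0$. The parameter $\e$ is the particle mass, and $\e^{2+\delta}$ is the relaxation time.

Carrillo, Choi, and Peng \cite{CCP} estimated the distance from a weak solution of \eqref{kin} to a strong solution of the aggregation-diffusion equation
\begin{equation}\label{lim}
\pa_t\bar\rho+\na_x\cdot(\bar\rho\bar u)=0,\qquad
\bar u=-\na_x(\log\bar\rho+V+\bar\Phi),\qquad \bar\Phi=K\star\bar\rho.
\end{equation}
Our purpose is to give a simpler proof of their theorem.

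\subsection{Formal derivation}
The first two velocity moments of \eqref{kin} are
\begin{equation}\label{mom}
\begin{aligned}
&\pa_t\rho+\na_x\cdot(\rho u)=0,\\
&\e\pa_t(\rho u)+\na_x\cdot(\e\rho u\otimes u+\rho\Id+S)=-\rho(u+\na_xV+\na_x\Phi),
\end{aligned}
\end{equation}
with the pressure defect
\[
S:=\e\int_{\R^d}(v-u)\otimes(v-u)f\,dv-\rho\Id.
\]
The right-hand side of \eqref{kin} drives $f$ towards $\rho\mm_u$, where
\[
\mm_u(v):=\Big(\frac{\e}{2\pi}\Big)^{d/2}e^{-\e|v-u|^2/2},
\]
and $S$ vanishes for such a state. If we drop $S$ and the two terms of order $\e$ from \eqref{mom}, we are left with \eqref{lim}. There are thus two errors to control, the pressure defect and the inertia.

\subsection{Literature review}
Large friction limits of Vlasov equations without diffusion are studied in \cite{Jab} by compactness and in \cite{CC} with a rate. The overdamped limit with the linear Fokker--Planck operator and singular forces is quantified in \cite{CT}. For \eqref{kin}, the only earlier proof that we know is the one in \cite{CCP}. It combines the relative entropy method for Euler systems with large friction \cite{LT} with the kinetic estimates of Karper, Mellet, and Trivisa \cite{KMT}.

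The framework used below is not new. The entropy relative to a local equilibrium goes back to Yau \cite{Yau}, and the modulated electric energy to Brenier \cite{Bre}; see \cite{BCGM} for their combination. Our functional is the one that Choi and Jung \cite{CJ} use for the linear Fokker--Planck operator, without confinement and with a bounded limiting velocity. We split it into the free energy and a macroscopic correction as Shvydkoy \cite{Shv} and Shvydkoy and Tan \cite{ST} do for flocking models on the torus. The representation of $S$ in the proof of Lemma \ref{lem_S} comes from \cite{KMT}. In \cite{CCP,KMT,ST} it is used together with a separate bound on the kinetic energy.

\subsection{Contribution}
In \cite{CCP}, equation \eqref{lim} is rewritten as a forced Euler system, whose relative entropy is then compared with the kinetic entropy. The friction and the pressure defect are estimated separately, each in terms of the total kinetic energy. That energy is then bounded by two different arguments. The one for the confined case goes through the negative part of the entropy and loses a factor $\e^{-d/2}$. The inertia is handled by a cancellation between two singular integrals with kernel $\na^2K$.

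We work with the kinetic relative entropy from the start, and two observations replace the remaining steps.
\begin{itemize}
\item[(a)] The error due to the friction is $\e^{-1}\int\tr S\,dx$, so it merges with the pressure defect into a single term. The bound for $S$ involves only the thermal energy, which is itself determined by $\tr S$. The bound therefore closes on itself (Lemma \ref{lem_S}), and no estimate of the kinetic energy is required.
\item[(b)] The inertia needs no cancellation. The crude bound $|\bar u|+|\pa_t\bar u|\le C(1+V)^{1/2}$ is enough, once $\e^2\int\rho(1+V)\,dx$ is added to the functional.
\end{itemize}
Both choices of $V$ are then covered by one application of Gr\"onwall's lemma. The estimate also improves. In the confined case it gives convergence for every $\delta>0$, whereas \cite{CCP} requires $\delta>d/2$.

\subsection{Notation}
Integrals without a displayed measure are taken over $x\in\R^d$ if single and over $(x,v)\in\R^d\times\R^d$ if double. We write $\na=\na_x$, use the Frobenius norm for matrices, and set $u=0$ where $\rho=0$. The subscript $0$ refers to $t=0$. Convolutions with $K$ are understood as absolutely convergent integrals. We put
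\[
p(a|b):=\int_b^a\frac{a-z}{z}\,dz=a\log\frac ab-a+b,\qquad
E:=\na(\Phi-\bar\Phi),\qquad w:=(1+V)^{1/2}.
\]
Unless stated otherwise, the constants $C$ and $\e_0\in(0,1)$ depend only on $d$, $T$, and the norms of $\bar\rho$ in Definition \ref{def_strong}.

\subsection{Main result}
The free energy and the Fisher information are
\[
\mf_\e(f):=\frac1\e\iint f\log f+\frac12\iint|v|^2f+\frac1\e\int\rho\Big(V+\frac12\Phi\Big),
\qquad
\md:=\iint\frac{|J|^2}{\e f},
\]
where $J:=\na_vf+\e(v-u)f$.

\begin{definition}\label{def_weak}
A weak solution of \eqref{kin} on $[0,T]$ is a weakly continuous curve of probability densities $f\in L^\infty(0,T;L^1\cap L^\infty)$ that solves \eqref{kin} in distributions and has the following properties.
\begin{itemize}
\item[(i)] The quantity $\iint(|v|^2+V+|\log f|)f+\int\rho\,(|K|\star\rho)$ is bounded on $[0,T]$, and $\rho\,(|\na K|\star\rho)\in L^1_{\rm loc}(\R^d\times[0,T])$.
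\item[(ii)] For $t\in[0,T]$,
\begin{equation}\label{free}
\e\mf_\e(f(t))+\int_0^t\Big(\frac{\md}{\e^{2+\delta}}+\iint|v|^2f-\frac d\e\Big)ds\le\e\mf_\e(f_0).
\end{equation}
\end{itemize}
\end{definition}

Conditions (i) and (ii) spell out the integrability and the free energy inequality with which weak solutions are used in \cite[Section 2.1]{CCP}. We refer to \cite{CCJ} for the construction of weak solutions satisfying \eqref{free}. Condition (i) only gives a meaning to the terms of \eqref{mom} and \eqref{free}, and no uniformity in $\e$ is assumed. Its second half is automatic for $d\le3$, since then $\rho\in L^\infty(0,T;L^1\cap L^{1+2/d})$ and the Hardy--Littlewood--Sobolev inequality applies. For $d\ge4$ it is what defines the force $\rho\na\Phi$ in \eqref{mom}, on which the proof in \cite{CCP} also rests.

\begin{definition}\label{def_strong}
A strong solution of \eqref{lim} on $[0,T]$ is a positive distributional solution with
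\[
\bar\rho\in\mathcal C([0,T];L^1(w^2dx))\cap L^\infty(0,T;W^{1,1}\cap W^{1,\infty}),\qquad
\na\log\bar\rho\in L^\infty(0,T;W^{2,\infty}).
\]
\end{definition}

The error is measured by the modulated energy
\[
\sfH_\e:=\frac12\int\rho|u-\bar u|^2+\frac1\e\int p(\rho|\bar\rho)+\frac1{2\e}\int|E|^2,
\]
and the initial gaps between mesoscopic and macroscopic quantities are
\begin{equation}\label{gaps}
M_0:=\frac12\iint|v|^2f_0-\frac12\int\rho_0|u_0|^2,\qquad
\bar M_0:=\iint f_0\log f_0-\int\rho_0\log\rho_0+\frac d2\log\frac{2\pi}\e.
\end{equation}

\begin{theorem}\label{thm}
Let $f$ be a weak solution of \eqref{kin} and $\bar\rho$ a strong solution of \eqref{lim} on $[0,T]$. Then, for $\e\le\e_0$ and $t\in[0,T]$,
\begin{equation}\label{main}
\sfH_\e(t)+\frac1{2\e}\int_0^t\!\!\int\rho|u-\bar u|^2\,dxds
\le C\Big(\sfH_\e(0)+M_0+\frac{\bar M_0}\e+\e+r_\e\Big)
\end{equation}
with
\[
r_\e=\e^{\delta-1}+\e\int\rho_0V.
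\]
In particular, \eqref{main} holds with the following remainders in place of $r_\e$.
\begin{itemize}
\item[(i)] For $V=|x|^2/2$:
\[
\e^\delta\mf_\e(f_0)+\e^{\delta-d/2-1}.
\]
If $\delta>2$, then $C$ depends here also on a bound for either $\int\rho_0|u_0|^2$ or $\int\rho_0V$.
\item[(ii)] For $V\equiv0$:
\[
\e^{2+2\delta}E_\e(f_0)+\e^{\delta-1},\qquad E_\e(f_0):=\frac12\iint|v|^2f_0+\frac1{2\e}\int\rho_0\Phi_0.
\]
If $d\le2$, then $\e_0$ depends here also on a lower bound for $\int\rho_0\Phi_0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rmk}
Parts (i) and (ii) are \cite[Theorem 1.1]{CCP}, whose other two inequalities follow on multiplying by $\e$. Our statement differs from the printed one in two respects.

First, \eqref{gaps} corrects the definitions of $M_0$ and $\bar M_0$. The factor $\frac12$ in front of $\int\rho_0|u_0|^2$ is missing from the printed theorem, though it is present in \cite[Proposition 3.1]{CCP}. The term $\frac d2\log\frac{2\pi}\e$, which normalizes $\mm_u$, is missing both from the theorem and from the minimization principle used to prove that proposition. Restoring it there leads exactly to \eqref{gaps}. Without it the estimate is false, even for data whose printed gaps are nonnegative; see Section \ref{sec_norm}.

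Second, we have made the dependence of the constants explicit. The proof in \cite{CCP} uses $\int\rho|u|^2\le C$ in Lemma 3.1 and treats $\int\rho\Phi$ as nonnegative in Section 3.2. We need such bounds only at $t=0$, and only to put $r_\e$ in the forms (i) and (ii). Section \ref{sec_mom} shows that the dependence in (i) cannot be removed.
\end{remark}

\begin{corollary}\label{cor}
Suppose in addition that $\int\rho_0V=O(1)$ and $\e\sfH_\e(0)+\e M_0+\bar M_0=O(\e^\zeta)$, where $0<\zeta\le\min\{2,\delta\}$. Then
\[
\|\rho-\bar\rho\|_{L^\infty(0,T;L^1\cap H^{-1})}^2+\int_0^T\!\!\int\rho|u-\bar u|^2\,dxdt=O(\e^\zeta),
\]
and $\rho u\to\bar\rho\bar u$ in $L^2(0,T;L^1)$ as $\e\to0$.
\end{corollary}

\subsection{Organization of paper}
Section \ref{sec_pre} contains two lemmas and the definition of the relative entropy. Theorem \ref{thm} and Corollary \ref{cor} are proved in Section \ref{sec_proof}. Section \ref{sec_ex} gives the examples announced in Remark \ref{rmk} and plays no role in the proof.

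\section{Preliminaries}\label{sec_pre}

\subsection{Free energy and pressure defect}
Let us recall why smooth, decaying solutions satisfy \eqref{free} with equality. Multiply \eqref{kin} by $\log f+\frac\e2|v|^2+V+\Phi$ and integrate. The transport and force terms cancel. The friction contributes $d/\e-\iint|v|^2f$. The right-hand side equals $\e^{-3-\delta}\na_v\cdot J$ and contributes $-\e^{-2-\delta}\md$, because $\int J\,dv=0$.

The thermal energy $\Theta:=\e\iint|v-u|^2f$ satisfies $\Theta=d+\int\tr S$. Hence the friction term in \eqref{free} is
\begin{equation}\label{fric}
\iint|v|^2f-\frac d\e=\int\rho|u|^2+\frac1\e\int\tr S.
\end{equation}
The next lemma is the only estimate in the velocity variable that we need. Its first inequality is the familiar control of a second moment by the Gaussian Fisher information.

\begin{lemma}\label{lem_S}
We have $\Theta\le2d+\md$ and $\int|S|\le\sqrt{2d\,\md}+\md$.
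\end{lemma}

\begin{proof}
We may assume $\md<\infty$. Integration by parts gives $S=\int(v-u)\otimes J\,dv$. By the Cauchy--Schwarz inequality, both $\int|S|$ and $\int\tr S$ are at most
\[
\iint|v-u||J|\le\sqrt{\Theta\md}.
\]
Thus $\Theta\le d+\frac12\Theta+\frac12\md$, which is the first inequality. It follows that $\int|S|\le\sqrt{(2d+\md)\md}$, and this gives the second.
\end{proof}

\subsection{Bounds on the limiting solution}
The continuity equation in \eqref{lim} gives
\begin{equation}\label{dt}
\pa_t\log\bar\rho=-\na\cdot\bar u-\bar u\cdot\na\log\bar\rho=:g,\qquad
\pa_t\bar\Phi(x)=-\int_{\R^d}\na K(x-y)\cdot(\bar\rho\bar u)(y)\,dy.
\end{equation}

\begin{lemma}\label{lem_u}
Almost everywhere in $\R^d\times(0,T)$,
\[
|\bar u+\na V|+|\na\bar u|\le C,\qquad |\bar u|+|g|+|\pa_t\bar\Phi|+|\pa_t\bar u|\le Cw.
\]
\end{lemma}

\begin{proof}
Recall that $|\na K(x)|=c_d|x|^{1-d}$, and note that $w(y)\le Cw(x)$ for $|x-y|\le1$. Splitting the convolutions at $|x-y|=1$, we get
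\[
\|\na K\star h\|_{L^\infty}\le C\|h\|_{L^1\cap L^\infty},\qquad
|\na K|\star(\bar\rho w)\le C\|\bar\rho\|_{L^\infty}w+C\|\bar\rho w\|_{L^1}\le Cw.
\]
The first inequality, with $h=\bar\rho$ and $h=\na\bar\rho$, bounds $\na\bar\Phi$ and $\na^2\bar\Phi$. This proves the first assertion and $|\bar u|\le Cw$. Since $\na\cdot\bar u=\bar\rho-\Delta V-\Delta\log\bar\rho$ has a bounded gradient, we also have $|g|+|\na g|\le Cw$. The second inequality now bounds $\pa_t\bar\Phi$ and $\pa_t\bar u=-\na g-\na K\star(\bar\rho g)$ by $Cw$.
\end{proof}

\subsection{Relative entropy}
Our functional is
\[
\mg:=\iint p(f|\bar\rho\mm_{\bar u})+\frac12\int|E|^2.
\]
Since $\int f\log(\mm_u/\mm_{\bar u})\,dv=\frac\e2\rho|u-\bar u|^2$, we have $\mg=\e\sfH_\e+\iint p(f|\rho\mm_u)$. The last integral is nonnegative, and at $t=0$ it equals $\e M_0+\bar M_0$. Therefore
\begin{equation}\label{GH}
\e\sfH_\e\le\mg,\qquad \mg(0)=\e\sfH_\e(0)+\e M_0+\bar M_0.
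\end{equation}
We assume $\mg(0)<\infty$ from now on, as otherwise there is nothing to prove.

We use two classical identities of electrostatics:
\begin{equation}\label{elec}
\int|E|^2=\int(\rho-\bar\rho)(\Phi-\bar\Phi),\qquad
(\rho-\bar\rho)E=-\na\cdot\Sigma,\quad \Sigma:=E\otimes E-\frac12|E|^2\Id.
\end{equation}
Let us check that they apply to $\mu=\rho-\bar\rho$. The first requires $\int|\mu|\,(|K|\star|\mu|)<\infty$, and also $\int\mu=0$ if $d\le2$. For $d\ge3$ this follows from Definition \ref{def_weak}, since $\bar\Phi$ is bounded. For $d\le2$, the condition $E_0\in L^2$ forces $\int\mu=0$, and the existence of $\Phi_0$ and $\bar\Phi_0$ gives $\int K_-(\rho_0+\bar\rho_0)<\infty$. The continuity equations keep this moment bounded, because the negative part $K_-$ is Lipschitz. In all cases $E\in L^\infty(0,T;L^2)$. The second identity is the product rule if $\mu$ is smooth. It extends to our $\mu$, in distributions, by mollification and dominated convergence, using Definition \ref{def_weak}(i) and the fact that mollifications of $|\na K|$ are bounded by $C|\na K|$.

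\section{Proofs of Theorem \ref{thm} \& Corollary \ref{cor}}\label{sec_proof}

\subsection{Relative entropy estimate}

\begin{proposition}\label{prop}
For $t\in[0,T]$,
\[
\mg(t)+\int_0^t\Big(\frac{\md}{\e^{2+\delta}}+\int\rho|u-\bar u|^2\Big)ds\le\mg(0)+\int_0^t(I_1+I_2+I_3)\,ds,
\]
where
\[
I_1:=-\int S:\Big(\na\bar u+\frac1\e\Id\Big),\quad
I_2:=-\e\int\rho(u-\bar u)\cdot(\pa_t\bar u+u\cdot\na\bar u),\quad
I_3:=\int\Sigma:\na\bar u.
\]
\end{proposition}

\begin{proof}
Put $\xi:=\log\bar\rho+V+\bar\Phi$, so that $\bar u=-\na\xi$. Expanding $\mg$ with the first identity in \eqref{elec}, we find
\[
\mg=\e\mf_\e(f)+A+B+\text{const},\qquad
A:=\frac12\int\bar\rho\bar\Phi-\int\rho\xi,\qquad
B:=\e\int\rho\Big(\frac12|\bar u|^2-u\cdot\bar u\Big).
\]
Only $\rho$ and $\rho u$ appear in $A$ and $B$. They satisfy \eqref{mom} in distributions, by Definition \ref{def_weak}(i) and a cutoff in $v$. The continuity equation gives
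\begin{equation}\label{dA}
A'=\int\rho u\cdot\bar u-\int\rho g-\int(\rho-\bar\rho)\pa_t\bar\Phi
=\int\rho u\cdot\bar u-\int\rho g-\int\bar\rho\bar u\cdot E,
\end{equation}
where the last step uses \eqref{dt}, Fubini's theorem, and the oddness of $\na K$. By \eqref{elec} and the definition of $\bar u$, the momentum equation can be written as
\[
\e\pa_t(\rho u)+\na\cdot(\e\rho u\otimes u+\rho\Id+S-\Sigma)=-\rho(u-\bar u)+\rho\na\log\bar\rho-\bar\rho E.
\]
Testing it with $-\bar u$, and the continuity equation with $\frac\e2|\bar u|^2$, we obtain
\begin{equation}\label{dB}
B'=I_2+I_3-\int S:\na\bar u+\int\rho(u-\bar u)\cdot\bar u+\int\rho g+\int\bar\rho\bar u\cdot E.
\end{equation}
The last two terms of \eqref{dA} and \eqref{dB} cancel, so that
\[
A'+B'=\int\rho|u|^2-\int\rho|u-\bar u|^2-\int S:\na\bar u+I_2+I_3.
\]
We integrate in time, add \eqref{free}, and use \eqref{fric}. This is the assertion.

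It remains to justify the test functions $\xi$, $|\bar u|^2$, and $\bar u$. By Lemma \ref{lem_u} they are locally Lipschitz in $(x,t)$, and every integrand in \eqref{dA} and \eqref{dB} is integrable on $\R^d\times(0,T)$. Multiply them by a radially decreasing cutoff $\chi(x/R)$. The terms containing $\na\chi$ are bounded by a multiple of
\[
\int_0^T\!\!\int_{|x|\ge R}\big(\rho w^2+\rho|u|^2+|S|+|E|^2\big)\,dxdt,
\]
which tends to $0$ as $R\to\infty$. The terms at times $0$ and $t$ converge by dominated convergence, except for $-\int\rho\log\bar\rho$. For this one we use monotone convergence, since $-\log\bar\rho$ is bounded below. It is finite at time $0$ because $\mg(0)<\infty$, and hence it is finite at time $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
By Lemmas \ref{lem_S} and \ref{lem_u} and Young's inequality, for $\e\le\e_0$,
\begin{align*}
I_1&\le\frac C\e\big(\sqrt{\md}+\md\big)\le\frac{\md}{2\e^{2+\delta}}+C\e^\delta,\\
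I_2&\le C\e\int\rho|u-\bar u|\big(w+|u-\bar u|\big)\le\frac14\int\rho|u-\bar u|^2+C\e^2\int\rho w^2,\\
I_3&\le C\int|E|^2\le C\mg.
\end{align*}
Testing the continuity equation with $w^2$ and using $|\bar u|+|\na V|\le Cw$, we also get
\begin{equation}\label{w}
\frac d{dt}\int\rho w^2=\int\rho u\cdot\na V\le\frac14\int\rho|u-\bar u|^2+C\int\rho w^2.
\end{equation}
Now set
\[
Y(t):=\mg(t)+\e^2\int\rho w^2+\frac12\int_0^t\Big(\frac{\md}{\e^{2+\delta}}+\int\rho|u-\bar u|^2\Big)ds.
\]
Proposition \ref{prop} shows that $Y$ is bounded. Together with the four inequalities above, it gives
\[
Y(t)\le Y(0)+C\e^\delta+C\int_0^tY\,ds.
\]
By Gr\"onwall's lemma,
\begin{equation}\label{Y}
Y(t)\le C\Big(\mg(0)+\e^2+\e^2\int\rho_0V+\e^\delta\Big).
\end{equation}
Dividing by $\e$ and using \eqref{GH}, we arrive at \eqref{main}.

To obtain (i) and (ii), we only have to compare $r_\e$ with the remainders stated there. This concerns the initial data alone.

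\subsubsection{Case with the confinement}
Jensen's inequality gives
\[
\iint f_0\Big(\log f_0+\frac\e2|v|^2+\frac V2\Big)\ge-\log\iint e^{-\frac\e2|v|^2-\frac V2}=-\frac d2\log\frac{8\pi^2}\e.
\]
Since $K(x)\ge-|x|/2$ in every dimension, we have $\frac12\int\rho_0\Phi_0\ge-\frac12\int\rho_0|x|\ge-\frac12-\frac14\int\rho_0V$. Hence
$\e\mf_\e(f_0)\ge\frac14\int\rho_0V-\frac12-\frac d2\log(8\pi^2/\e)$, and for small $\e$
\[
\e^\delta\mf_\e(f_0)+\e^{\delta-d/2-1}\ge\frac14\e^{\delta-1}\Big(1+\int\rho_0V\Big).
\]
If $\delta\le2$, the right-hand side is at least $r_\e/4$. If $\delta>2$, it still controls $\e^{\delta-1}$, and $|x|\le|u_0|+|u_0-\bar u_0|+C$ yields
\[
\e\int\rho_0V\le C\e\Big(1+\sfH_\e(0)+\int\rho_0|u_0|^2\Big).
\]
Under either of the bounds in (i), this term is absorbed by $C(\sfH_\e(0)+\e)$.

\subsubsection{Case without the confinement}
Here $r_\e=\e^{\delta-1}$. If $d\ge3$, then $E_\e(f_0)\ge0$ and (ii) is immediate. If $d\le2$ and $\int\rho_0\Phi_0\ge-L$ with $L\ge0$, then $\e^{2+2\delta}E_\e(f_0)\ge-\frac12\e^{\delta-1}$ as soon as $L\e^2\le1$. This completes the proof. \qed

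\subsection{Proof of Corollary \ref{cor}}
The rate follows from \eqref{main}, the Csisz\'ar--Kullback--Pinsker inequality $\|\rho-\bar\rho\|_{L^1}^2\le C\int p(\rho|\bar\rho)$, and $\|\rho-\bar\rho\|_{H^{-1}}\le\|E\|_{L^2}$. By \eqref{w}, $\int\rho w^2$ is then bounded uniformly in $t$ and $\e$. The convergence of the momentum now follows from
\[
\|\rho u-\bar\rho\bar u\|_{L^1}^2\le2\int\rho|u-\bar u|^2+C\|\rho-\bar\rho\|_{L^1}\int(\rho+\bar\rho)w^2
\]
by integration in time. \qed

\section{Remarks on the dependence on the initial data}\label{sec_ex}

In this section $d=1$, and $\bar\rho$ is a fixed strong solution of unit mass, on which the constants may depend.

\subsection{The normalization of the entropy}\label{sec_norm}
Let $M_0'=M_0-\frac12\int\rho_0u_0^2$ and $\bar M_0'=\bar M_0-\frac12\log\frac{2\pi}\e$ be the gaps as printed in \cite{CCP}, and take $\delta=2$. For $f_0=\bar\rho_0\mm_{\bar u_0}$ and small $\e$, they make the right-hand sides in (i) and (ii) negative. We show that the estimates fail even when $M_0',\bar M_0'\ge0$.

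Let $a=e/4$ and
\[
f_0(x,v)=\frac{\bar\rho_0(x)}{2a}\,\mathbf 1_{|v|\le a}\Big(1+\cos\Big(nx+\frac{\pi v}a\Big)\Big).
\]
Then $\rho_0=\bar\rho_0$, $u_0=-\frac a\pi\sin nx$, and $\bar M_0'=1-\log(4a)=0$. Moreover $M_0'\to a^2(\frac16-\frac1{2\pi^2})>0$ as $n\to\infty$. The quantities $\sfH_\e(0)$, $\e\mf_\e(f_0)$, and $\e E_\e(f_0)$ are bounded uniformly in $n$ and $\e$. With the printed gaps, (i) and (ii) would thus give
\begin{equation}\label{false}
\sup_{0\le t\le T}\|\rho-\bar\rho\|_{L^1}^2\le C\e.
\end{equation}

Fix $\e$, and test \eqref{kin} on $[0,t_n]$, $t_n=\pi/(an)$, with $\varphi=\cos(nx+(\pi/a-nt)v)$. We have $\pa_t\varphi+v\pa_x\varphi=0$ and $|\pa_v\varphi|+|\pa_v^2\varphi|\le C$. Also $|\pa_x\Phi|\le\frac12$, and $\int_0^T\iint(v^2+V)f\,dt$ is bounded uniformly in $n$, by \eqref{Y} and Lemma \ref{lem_S}. Therefore, as $n\to\infty$,
\[
\int\rho(t_n)\cos nx=\iint f_0\,\varphi|_{t=0}+O(\sqrt{t_n})=\frac12+o(1).
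\]
On the other hand, $|\int\bar\rho(t_n)\cos nx|\le C/n$. Choosing $n=n(\e)$ large, we get $\|(\rho-\bar\rho)(t_n)\|_{L^1}\ge\frac14$, which contradicts \eqref{false} for small $\e$.

\subsection{The initial moment}\label{sec_mom}
Let $V=x^2/2$, $\delta>2$, and
\[
f_0=\rho_0\mm_{\bar u_0},\qquad \rho_0=(1-R^{-3/2})\bar\rho_0+R^{-3/2}\mathbf 1_{[R,R+1]}.
\]
Then $\e M_0+\bar M_0=0$. As $R\to\infty$, we have $N:=\int\rho_0x^2\to\infty$, while $\sfH_\e(0)\to0$ because $\log\bar\rho_0$ is Lipschitz. Choose $R$ so that $\sfH_\e(0)\le1$ and $N\ge\e^{-4}$. If the constant in (i) did not depend on the initial moments, the right-hand side would be $O(1+\e^{\delta-1}N)=o(\e N)$.

By \eqref{Y} and Lemmas \ref{lem_S} and \ref{lem_u},
\[
\int\rho x^2\le CN,\qquad \int\rho|u+x|^2\le C\e N,\qquad \int_0^T\Theta\,dt\le C\e^4N.
\]
Since $\frac d{dt}\int\rho x^2=2\int\rho ux$, each of $\int\rho x^2$, $-\int\rho ux$, and $\int\rho u^2$ equals $Ne^{-2t}+O(\sqrt\e N)$. We test the momentum equation in \eqref{mom} with $x$ and use $x+\pa_x\Phi=-\bar u+O(1)$ to find
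\begin{align*}
\int_0^T\!\!\int\rho x(u-\bar u)\,dxdt
&=\e\int_0^T\!\!\int\rho u^2\,dxdt-\e\Big[\int\rho ux\Big]_0^T+O(\e^2N)\\
&=-\frac{\e N}2\big(1-e^{-2T}\big)+O(\e^{3/2}N).
\end{align*}
By the Cauchy--Schwarz inequality, the left-hand side of \eqref{main} at $t=T$ is at least $c\,\e N$ for small $\e$, with $c>0$. Hence the dependence stated in (i) is necessary.

\end{document}
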